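# Longest increasing subsequences of random words: all limit laws for arbitrary letter distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houdré and Litherland found the limit law of the longest weakly increasing subsequence of an iid word with a fixed distribution on a finite or countable alphabet. We prove a limit theorem that is uniform over all letter distributions, which may depend arbitrarily on the word length. We classify all limit laws and give necessary and sufficient conditions for Tracy–Widom and for Gaussian fluctuations. We determine the variance up to absolute constants for every length and every distribution. For a fixed distribution we obtain the optimal rate $n^{-1/2}$ in the Houdré–Litherland theorem.

## 1. Introduction

Let $X_1,X_2,\dots$ be iid with law $\mu$ on $\mathbb R$. This covers every finite or countable totally ordered alphabet. Let $L_n$ be the length of the longest weakly increasing subsequence of $X_1,\dots,X_n$. Write $p_1\ge p_2\ge\cdots\ge0$ for the masses of the atoms of $\mu$, padded with zeros, and put $\gamma=1-\sum p_i$.

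### 1.1. Known results

Let $\mu$ be fixed and discrete, and let $p=p_1$ have multiplicity $k$. The main theorem of Houdré and Litherland [HL] is
$$\frac{L_n-np}{\sqrt n}\Rightarrow R_{p,k}:=\sqrt p\,\Big[\max_{0=t_0\le\dots\le t_k=1}\sum_{i=1}^k\big(Z_i(t_i)-Z_i(t_{i-1})\big)-\big(1-\sqrt{1-kp}\big)\bar Z\Big].\tag{1}$$
Here the $Z_i$ are independent standard Brownian motions and $\bar Z=k^{-1}\sum Z_i(1)$. For finite alphabets, equivalent random-matrix forms are due to Tracy and Widom [TW] and to Its, Tracy and Widom [ITW]. The strongest related results known to us are the following.

* **Non-atomic and uniform laws.** The limit is Tracy–Widom for non-atomic $\mu$ [BDJ]. It is also Tracy–Widom for the uniform law on $M\to\infty$ letters: see Johansson [J2] for $M\gg(\log n)^{3/2}$, and [BH, DH] for slowly growing $M$.
* **Non-uniform laws depending on $n$.** Breton and Houdré [BH], as corrected by Deslandes and Houdré [DH], obtain a Tracy–Widom limit on $M$ letters if $k\to\infty$, $M=o((n/\log^4n)^{3/10})$ and $M=o(\sqrt{np_1}\,(p_1-p_{k+1})/\log^2n)$.
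* **Rates.** For finite alphabets, Houdré and Talata [HT] state the Kolmogorov rate $\log n/\sqrt n$ in (1), and obtain $1/\sqrt n$ for two equiprobable letters. The paper [DH] questions their coupling and proves the rate $\log^2n/\sqrt n$. It also shows that (1) is not uniform in $\mu$, even on two letters.

Recent work [HK] treats fixed Markov chains, a direction we do not pursue.

### 1.2. New results

Given $n$ and $\mu$, let $u>p_1$ be the unique solution of
$$\frac{\gamma}{u^2}+\sum_i\frac{p_i}{(u-p_i)^2}=n.\tag{2}$$
Define
$$b_i=\frac{p_i}{u-p_i},\qquad m=nu+\frac\gamma u+\sum_i b_i,\qquad \sigma^3=\frac\gamma u+\sum_i b_i(1+b_i)^2,\qquad \hat a_i=\frac{b_i}\sigma .$$
The sequence $\hat a$ belongs to
$$\mathcal A=\Big\{a:\ a_1\ge a_2\ge\dots\ge0,\ \sum a_i^3\le1\Big\},$$
which is compact under coordinatewise convergence. For $a\in\mathcal A$ put
$$h_a(\zeta)=\Big(1-\sum a_i^3\Big)\frac{\zeta^3}3+\sum_i\Big[\log(1+a_i\zeta)-a_i\zeta+\frac{a_i^2\zeta^2}2\Big].$$

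Let $\Gamma(\omega)$ be the upward-oriented contour consisting of the rays $\{re^{\pm i\omega}:r\ge\frac12\}$ and the vertical segment joining their endpoints. Set $\Gamma_+=\Gamma(2\pi/5)$, $\Gamma_-=\Gamma(4\pi/5)$, and
$$A_a(x)=\frac1{2\pi i}\int_{\Gamma_+}e^{h_a(\zeta)-x\zeta}d\zeta,\qquad B_a(x)=\frac1{2\pi i}\int_{\Gamma_-}e^{-h_a(\zeta)+x\zeta}d\zeta .$$
Let $\mathbf A_x,\mathbf B_x$ be the operators on $L^2(0,\infty)$ with kernels $A_a(x+y+y')$ and $B_a(x+y+y')$, and define
$$F_a(x)=\det(I-\mathbf A_x\mathbf B_x).$$
Since $A_0=B_0=\mathrm{Ai}$, the function $F_0$ is the GUE Tracy–Widom distribution function.

Finally, let $\mathcal P$ be the set of pairs $(a,p)$ of the following two kinds:

* $p=0$ and $a\in\mathcal A$ is arbitrary;
* $a$ has a finite number $k$ of nonzero entries, $\sum a_i^3=1$, and $0<p\le1/k$.

**Theorem 1 (uniform limit theorem).**

(a) Each $F_a$ is a continuous distribution function. If $Z$ is an independent standard normal variable, then
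$$\lim_{n\to\infty}\ \sup_\mu\ \sup_x\big|\mathbb P(L_n+u\sqrt n\,Z\le m+\sigma x)-F_{\hat a}(x)\big|=0 .$$

(b) Let $n\to\infty$ with $\mu=\mu_n$ arbitrary. The possible limit points of $(\hat a,p_1)$ are exactly the points of $\mathcal P$. Along any subsequence on which $(\hat a,p_1)\to(a,p)$,
$$(L_n-m)/\sigma\Rightarrow W_{a,p},$$
and all moments converge. The variable $W_{a,0}$ has distribution function $F_a$. For $p>0$, with $v=\sum a_i^2$,
$$W_{a,p}=\max_{0=t_0\le\dots\le t_k=1}\sum_{i=1}^k\Big[\sqrt v\big(Z_i(t_i)-Z_i(t_{i-1})\big)-\frac v{a_i}(t_i-t_{i-1})\Big]-\sum_ia_i-\big(1-\sqrt{1-kp}\big)\sqrt v\,\bar Z.\tag{3}$$

By compactness, every sequence has a subsequence to which (b) applies.

**Theorem 2 (tails and variance).** There are absolute constants $c,C>0$ such that, for every $\mu$, every $n\ge2$ and every $x\ge0$,
$$\mathbb P(|L_n-m|\ge x\sigma)\le Ce^{-cx},\qquad c(1-p_1)\sigma^2\le\operatorname{Var}L_n\le C(1-p_1)\sigma^2 .$$

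Call a nondegenerate law a *limit law* of $(\mu_n)$ if it is the weak limit of $(L_n-c_n)/d_n$ for some $c_n\in\mathbb R$ and $d_n>0$.

**Theorem 3 (classification).**

(a) Up to increasing affine maps, the possible limit laws are exactly those of $W_{a,p}$, for $(a,p)\in\mathcal P$ with $p<1$, and those of negatives of Poisson variables.

(b) The Tracy–Widom law is a limit law of $(\mu_n)$ if and only if $\hat a_1\to0$.

(c) The normal law is a limit law of $(\mu_n)$ if and only if $\hat a_1\to1$ and $n(1-p_1)\to\infty$.

**Theorem 4 (optimal rate).** Fix any $\mu$ with $0<p=p_1<1$, and let $k$ be the multiplicity of $p$. There are $c_\mu,C_\mu>0$ such that, for all $n\ge1$,
$$\frac{c_\mu}{\sqrt n}\le\sup_x\big|\mathbb P(L_n\le np+x\sqrt n)-\mathbb P(R_{p,k}\le x)\big|\le\frac{C_\mu}{\sqrt n}.$$

The dependence of $C_\mu$ on $\mu$ is unavoidable, by the example in [DH]. We do not claim a rate in Theorem 1, although Proposition 8 gives one after Poissonization.

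### 1.3. Examples

**Fixed $\mu$ with an atom.** Equation (2) gives $u-p=\sqrt{kp/n}\,(1+O(1/n))$. Hence $m=np+2\sqrt{knp}+O(1)$, $\sigma\sim k^{-1/6}\sqrt{np}$, and $a_1=\dots=a_k=k^{-1/3}$. Theorem 1(b) then reduces to (1).

**Many most likely letters.** If $p_1$ has multiplicity $k$, then $\hat a_1^3\le1/k$. So $k\to\infty$ alone implies $(L_n-m)/\sigma\Rightarrow F_0$, with no condition on the alphabet size or the gap. For the uniform law on $M$ letters, $m=n/M+2\sqrt n$ and $\sigma=n^{1/6}(1+\sqrt n/M)^{2/3}$.

**Geometric letters.** Let $p_{j+1}=\varepsilon q^j$ for $j\ge0$, with $q=1-\varepsilon$ and $\varepsilon\to0$. Write $u=\varepsilon+y\varepsilon^2$ and $[j]=(1-q^j)/\varepsilon$. Then
$$n\varepsilon^3=\sum_{j\ge0}\frac{q^j}{(y+[j])^2},\qquad \varepsilon b_{j+1}=\frac{q^j}{y+[j]},\qquad \varepsilon^3\sigma^3=(1+y\varepsilon)^2\sum_{j\ge0}\frac{q^j}{(y+[j])^3}.$$
Since $q^j/[j]^2\le j^{-2}$, dominated convergence gives three regimes.

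* If $n\varepsilon^3\to0$, then $y\to\infty$ and each $b_j/b_1\to1$. The limit is Tracy–Widom.
* If $n\varepsilon^3\to\infty$, then $y\to0$ and the limit is normal.
* If $n\varepsilon^3\to\sum_{j\ge0}(y_0+j)^{-2}$ with $y_0>0$, the limit is $F_a$, where $a_{j+1}\propto1/(y_0+j)$ and $\sum a_i^3=1$.

### 1.4. Method and credit

We use exact formulas of Gessel [G] and Borodin–Okounkov [BO], steepest descent as in [BOO, J2], and Johansson's idea of de-Poissonizing by monotonicity [J1]. The centering is analogous to El Karoui's for Wishart matrices [EK]. Kernels of the above form with finitely many, or summable, parameters appear in [BBP, BP, D]. The geometric example shows that non-summable parameters are needed here.

Three points make the argument uniform. One pair of contours works for every $\mu$. Log-concavity controls the lower tail (see [BKM] for related log-concavity results). An exponential tilt removes the Poissonization even when the noise it adds is not negligible.

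## 2. Preliminaries

Constants $c,C$ are absolute unless indicated otherwise. Equation (2) gives
$$nu=\frac\gamma u+\sum b_i(1+b_i),\qquad n^{-1/2}\le u\le p_1+n^{-1/2}.\tag{4}$$
Thus $nu\le\sigma^3\le(1+b_1)nu$. Also $b_1\le\sigma$, and Cauchy–Schwarz gives $\gamma/u+\sum b_i\le\sqrt n$. Therefore
$$\sigma\ge n^{1/6},\qquad \sigma^2/2\le m\le np_1+2\sqrt n.\tag{5}$$

**Lemma 5.** If $n\to\infty$ and $(\hat a,p_1)\to(a,p)$, then $(a,p)\in\mathcal P$ and $nu^2/\sigma^2\to\theta$. Here $\theta=0$ if $p=0$, and $\theta=p\sum a_i^2$ otherwise. Every point of $\mathcal P$ is the limit for some sequence $(\mu_n)$.

*Proof.* By (4), $u\to p$. We have
$$nu^2=\gamma+\sum p_i(1+b_i)^2,\qquad u\sigma^3=\gamma+\sum p_i(1+b_i)^3.$$
Jensen's inequality gives $nu^2/\sigma^2\le u^{2/3}$, which settles the case $p=0$.

Let $p>0$. For $i>4/p$ and large $n$ we have $p_i\le1/i\le u/2$, so $b_i\le2p_i/u\le1$. These indices and the term $\gamma/u$ contribute $O(1)$ to $\sigma^3$ and to $nu$. Since $\sigma\to\infty$, only finitely many $a_i$ are nonzero, $\sum a_i^3=1$, and $nu/\sigma^2\to\sum a_i^2$. If $a_i>0$, then $b_i\to\infty$ and so $p_i\to p$. Hence $kp\le1$.

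Conversely, let $(a,p)\in\mathcal P$ with $p>0$. Put $v=\sum a_i^2$ and $s_i=\sqrt{pv}/a_i$ for $i\le k$, and let $\bar s$ be the average of the $s_i$. For large $n$ take
$$p_i=p+(\bar s-s_i)/\sqrt n\quad(i\le k),\qquad\gamma=1-kp.\tag{6}$$
With $u=p+(\bar s+y)/\sqrt n$, equation (2) reads $\sum p_i/(y+s_i)^2=1+O(1/n)$. As $\sum p/s_i^2=1$, we get $y\to0$. Hence $b_i\sim a_i\sqrt{np/v}$, $\sigma\sim\sqrt{np/v}$, and $\hat a\to a$.

The points with $p>0$ are dense in $\mathcal P$. Indeed, keep finitely many entries of $a$, append many small equal entries to bring the sum of cubes to $1$, and take $p$ small. A diagonal argument finishes the proof. ∎

Let $N(t)$ be a Poisson variable with mean $t$, independent of the letters, and put $Q_t(\ell)=\mathbb P(L_{N(t)}\le\ell)$. Define Laurent coefficients on $|z|>p_1$ by
$$\Phi(z)=e^{tz-\gamma/z}\prod_i(1-p_i/z)=\sum_j\psi_jz^j,\qquad \frac1{\Phi(z)}=\sum_j\chi_jz^{-j}.$$

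**Lemma 6.** For integers $\ell\ge0$,
$$Q_t(\ell)=\det\Big(I-(\psi_{\ell+1+i+j})_{i,j\ge0}\,(\chi_{\ell+1+i+j})_{i,j\ge0}\Big),\tag{7}$$
where the determinant is defined by its Fredholm series. Moreover, $Q_t(\ell)$ is log-concave in $\ell$.

*Proof.* For finite alphabets, the RSK correspondence gives
$$\mathbb P(L_n\le\ell)=\sum_{\lambda\vdash n,\ \lambda_1\le\ell}f^\lambda s_\lambda(p_1,p_2,\dots),\tag{8}$$
where $f^\lambda$ counts standard tableaux and $s_\lambda$ is the Schur function.

For general $\mu$, round the letters down to multiples of $2^{-j}$ and clip them to $[-j,j]$. Almost surely, $L_n$ is unchanged for large $j$. The $r$-th power sum of the new masses is the probability that $r$ rounded letters coincide. It equals $1$ for $r=1$ and tends to $\sum p_i^r$ for $r\ge2$. So (8) holds with $s_\lambda$ evaluated at these power sums. In particular, the law of $L_n$ depends only on the masses $p_i$.

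Gessel's identity [G] now gives
$$Q_t(\ell)=e^{-t}D_\ell(f),\qquad f(z)=e^{t/z+\gamma z}\prod_i(1+p_iz),$$
where $D_\ell(f)$ is the $\ell\times\ell$ Toeplitz determinant with symbol $f$ (compare [ITW]). Formula (7) is the Borodin–Okounkov identity [BO] for this symbol, taken on a circle $|z|<1/p_1$.

The symbol $f$ is a limit of finite products of factors $1+sz^{\pm1}$ with $s\ge0$. By Cauchy–Binet, all minors of its Toeplitz matrix are nonnegative. The Desnanot–Jacobi identity then gives
$$D_\ell(f)^2-D_{\ell+1}(f)D_{\ell-1}(f)=D_\ell(zf)D_\ell(f/z)\ge0.\qquad∎$$

## 3. Uniform steepest descent

Put $w=e^{\zeta/\sigma}$ and
$$g(\zeta)=nu(w-1)+\frac\gamma u(1-w^{-1})+\sum_i\log\big(1+b_i(1-w^{-1})\big)-\frac{m\zeta}\sigma .$$
This function is analytic in $|\operatorname{Im}\zeta|\le\pi\sigma$ except where $uw\in[0,p_1]$. Since $b_1\le\sigma$ and $\sigma\ge1$, the exceptional set lies in $(-\infty,-\log2]$.

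Substituting the definition of $m$, and then (4), gives
$$\begin{aligned}\sigma g'(\zeta)&=(w-1)\Big[nu-\frac{\gamma}{uw}-\sum_i\frac{b_i(1+b_i)}{w+b_i(w-1)}\Big]\\&=(w-1)^2\Big[\frac\gamma{uw}+\sum_i\frac{b_i(1+b_i)^2}{w+b_i(w-1)}\Big].\end{aligned}$$
Introduce the probability measures on $[0,1]$
$$\nu=\sigma^{-3}\Big[\frac\gamma u\delta_0+\sum b_i(1+b_i)^2\delta_{\hat a_i}\Big],\qquad \nu_a=\Big(1-\sum a_i^3\Big)\delta_0+\sum a_i^3\delta_{a_i}.$$
With $U=[2\sigma^2(\cosh(\zeta/\sigma)-1)]^{-1}$ and $V=[\sigma(w-1)]^{-1}$, we obtain
$$g'(\zeta)=\int\frac{\nu(d\alpha)}{U+\alpha V},\qquad h_a'(\zeta)=\int\frac{\nu_a(d\alpha)}{\zeta^{-2}+\alpha\zeta^{-1}},\qquad g(0)=h_a(0)=0.\tag{9}$$
Let $\Gamma_\pm^\sigma$ be the part of $\Gamma_\pm$ on which $|\operatorname{Im}\zeta|\le\pi\sigma$.

**Lemma 7.** For every $a\in\mathcal A$, we have $\pm\operatorname{Re}h_a\le C-c|\zeta|^2$ on $\Gamma_\pm$. On $\Gamma^\sigma_\pm$,
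$$\pm\operatorname{Re}g\le C-c|\zeta|^2,\qquad|g-h_{\hat a}|\le C|\zeta|^4/\sigma.$$

*Proof.* By conjugation symmetry it suffices to work in the upper half-plane.

*Step 1: two sign computations.* For $s=re^{i\omega}=x+iy$ with $0<y\le\pi$, put
$$P_1(r)=\operatorname{Re}[e^{i\omega}(\cosh s-1)],\qquad P_2(r)=\operatorname{Re}[e^{i\omega}(e^s-1)]=e^x\cos(y+\omega)-\cos\omega .$$
Both vanish at $r=0$, and
$$P_1'(r)=\cos2\omega\,\sinh x\cos y-\sin2\omega\,\cosh x\sin y.$$

Let $\omega=2\pi/5$, so that $x>0$. For $y\le\pi/2$ we have $P_1'<0$. For $y\ge\pi/2$,
$$P_1=\cos\omega\,(\cosh x\cos y-1)-\sin\omega\sinh x\sin y<0.$$
For $y\le\pi/10$ we have $P_2'=e^x\cos(y+2\omega)<0$, and for $y\ge\pi/10$ we have $\cos(y+\omega)\le0$. So $P_1,P_2<0$ throughout.

Let $\omega=4\pi/5$, so that $x=-y\cot(\pi/5)$. Then
$$P_1'=\sin(2\pi/5)\cosh x\sin y-\cos(2\pi/5)\sinh|x|\cos y.$$
This is positive for $y\ge\pi/2$. It is also positive for $y<\pi/2$, because $\tanh|x|\le y\cot(\pi/5)<\tan(2\pi/5)\tan y$. Further, $P_2=\cos(\pi/5)-e^x\cos(y-\pi/5)$, and
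$$\cos(y-\pi/5)\le\cos(\pi/5)\big(1+y\tan(\pi/5)\big)<\cos(\pi/5)e^{-x}.$$
So $P_1,P_2>0$ throughout.

*Step 2: decay.* Let $\epsilon=-1$ for the first angle and $\epsilon=1$ for the second. As $r\to0$, we have $P_1\sim\frac12r^2\cos3\omega$ and $P_2\sim r\cos2\omega$, with nonzero coefficients. Compactness gives $\epsilon P_1\ge cr^2$ and $\epsilon P_2\ge cr$.

Now let $\zeta=\rho e^{i\omega}$ with $\operatorname{Im}\zeta\le\pi\sigma$. It follows that $|U|\asymp\rho^{-2}$ and $|V|\asymp\rho^{-1}$, and that $\epsilon e^{i\omega}/U$ and $\epsilon e^{i\omega}/V$ lie in a fixed cone $\{\operatorname{Re}z\ge c|z|\}$. This cone is closed under addition and inversion. Hence, for $0\le\alpha\le1$,
$$|U+\alpha V|\asymp\rho^{-2}+\alpha\rho^{-1},\qquad \epsilon\operatorname{Re}\frac{e^{i\omega}}{U+\alpha V}\ge\frac{c\rho^2}{1+\rho}.\tag{10}$$
The same argument applies on the entire rays with $(\zeta^{-2},\zeta^{-1})$ in place of $(U,V)$. For both pairs, the first estimate in (10) also holds on the disc $|\zeta|\le\frac12$, where $|V/U|\le e^{1/2}-1<1$. Integrating (9) radially proves the two bounds on real parts.

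*Step 3: comparison.* On the truncated rays and on the disc,
$$U=\zeta^{-2}(1+O(|\zeta|/\sigma)),\qquad V=\zeta^{-1}(1+O(|\zeta|/\sigma)).$$
By (10), the two integrands in (9) differ by $O(|\zeta|^3/\sigma)$. Next,
$$\nu-\nu_{\hat a}=\sigma^{-3}\sum(b_i+2b_i^2)(\delta_{\hat a_i}-\delta_0),\qquad \Big|\frac{\zeta^2}{1+\alpha\zeta}-\zeta^2\Big|\le C\alpha|\zeta|^3.$$
So replacing $\nu$ by $\nu_{\hat a}$ costs at most $C|\zeta|^3\sigma^{-4}\sum(b_i^2+2b_i^3)\le2C|\zeta|^3/\sigma$. Radial integration finishes the proof. ∎

On $\Gamma_\pm$ we have $\pm\operatorname{Re}\zeta\ge\delta:=\frac12\cos(2\pi/5)$. Lemma 7 therefore gives, uniformly in $a$,
$$|A_a(x)|+|A_a'(x)|+|B_a(x)|+|B_a'(x)|\le C_Re^{-\delta x}\qquad(x\ge-R).\tag{11}$$
In particular $\mathbf A_x$ and $\mathbf B_x$ are Hilbert–Schmidt. We use the standard inequalities [S]
$$\|\mathbf A\mathbf B\|_1\le\|\mathbf A\|_2\|\mathbf B\|_2,\qquad|\det(I-K)-\det(I-K')|\le\|K-K'\|_1e^{1+\|K\|_1+\|K'\|_1}.\tag{12}$$
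They show that $F_a$ is well defined and that
$$|1-F_a(x)|\le Ce^{-\delta x}\qquad(x\ge0).\tag{13}$$

For continuous $\varphi$ we have $\int\varphi\,d\nu_a=\varphi(0)+\sum a_i^3(\varphi(a_i)-\varphi(0))$. This series converges uniformly on $\mathcal A$, because $a_i\le i^{-1/3}$. So $a\mapsto\nu_a$ is weakly continuous. By (9), dominated convergence and (12), $F_a(x)$ is jointly continuous in $(a,x)$.

**Proposition 8.** Let $R\ge1$, $\sigma\ge2R$ and $t>0$, and suppose that $\eta=(t-n)u/\sigma$ satisfies $|\eta|\le R$. Then, for $x\ge-R$,
$$\big|\mathbb P(L_{N(t)}\le m+\sigma x)-F_{\hat a}(x-\eta)\big|\le C_R\,e^{-\delta x}/\sigma .$$

*Proof.* By (5), $\ell=\lfloor m+\sigma x\rfloor\ge0$. In (7), replace $\psi_j$ by $\tilde\psi_j=\psi_ju^j/\Phi(u)$ and $\chi_j$ by $\tilde\chi_j=\chi_ju^{-j}\Phi(u)$. This conjugates the product by a diagonal matrix, so the Fredholm series is unchanged.

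The map $\zeta\mapsto ue^{\zeta/\sigma}$ sends each of $\Gamma_\pm^\sigma$ to a simple closed curve around $[0,p_1]$. By Cauchy's formula,
$$\tilde\psi_j=\sigma^{-1}I_+\Big(\frac{j-m}\sigma\Big),\qquad\tilde\chi_j=\sigma^{-1}I_-\Big(\frac{j-m}\sigma\Big),$$
where
$$I_\pm(y)=\frac1{2\pi i}\int_{\Gamma_\pm^\sigma}\exp\Big(\pm\big[g(\zeta)+\eta\sigma(e^{\zeta/\sigma}-1)-y\zeta\big]\Big)d\zeta .$$
On these contours, $\sigma(e^{\zeta/\sigma}-1)$ is $O(|\zeta|)$ and equals $\zeta+O(|\zeta|^2/\sigma)$. Apply Lemma 7 and the inequality $|e^z-e^{z'}|\le|z-z'|\max(|e^z|,|e^{z'}|)$. For $y\ge-R-2$ we obtain
$$|I_+(y)-A_{\hat a}(y-\eta)|+|I_-(y)-B_{\hat a}(y-\eta)|\le C_Re^{-\delta y}/\sigma.\tag{14}$$
Here the omitted parts of $\Gamma_\pm$ contribute only $C_Re^{-\delta y-c\sigma^2}$.

Embed $\ell^2$ in $L^2(0,\infty)$ using the orthonormal functions $\sqrt\sigma\,\mathbf 1_{[j/\sigma,(j+1)/\sigma)}$. The two Hankel matrices become the operators with kernels
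$$I_\pm\big((\ell-m+1+\lfloor\sigma y\rfloor+\lfloor\sigma y'\rfloor)/\sigma\big).$$
The argument is within $2/\sigma$ of $x+y+y'$. By (11) and (14), these operators are within $C_Re^{-\delta x}/\sigma$ of $\mathbf A_{x-\eta}$ and $\mathbf B_{x-\eta}$ in Hilbert–Schmidt norm. Now apply (12). ∎

## 4. Tails

Fix $a$ and write $h,A,B$ for $h_a,A_a,B_a$.

**Lemma 9.**

(i) For every $\tau>0$, we have $|A(x)|\le C_\tau e^{-\tau x}$ on $\mathbb R$ and $\int_{\mathbb R}e^{\tau x}A(x)dx=e^{h(\tau)}$. Also $A(x)>0$ for large $x$.

(ii) If $a_1>0$ has multiplicity $k$, then $B(x)\sim C_ax^{k-1}e^{-x/a_1}$ as $x\to\infty$, with $C_a>0$.

(iii) As $x\to\infty$, $\ 1-F_a(x)\sim T(x):=\int_x^\infty(y-x)A(y)B(y)\,dy>0$.

*Proof.* (i) For $2\pi/5\le\omega\le\pi/2$, both $\cos3\omega$ and $\cos2\omega$ are at most $-2\cos\omega$. By (9),
$$\frac d{dr}\operatorname{Re}h(re^{i\omega})=\int\frac{r^2(\cos3\omega+\alpha r\cos2\omega)}{|1+\alpha re^{i\omega}|^2}\nu_a(d\alpha)\le-\frac{2r^2\cos\omega}{1+r}.$$
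Thus $\operatorname{Re}h(\zeta)\le-c|\zeta|\operatorname{Re}\zeta$ in this sector when $|\zeta|\ge1$. We may therefore move $\Gamma_+$ to the line $\operatorname{Re}\zeta=\tau$:
$$A(x)=\frac1{2\pi}\int_{\mathbb R}e^{h(\tau+iy)-x(\tau+iy)}dy.\tag{15}$$
We have
$$h''(\tau)=2\Big(1-\sum a_i^3\Big)\tau+\sum a_i^2\big(1-(1+a_i\tau)^{-2}\big)>0.$$
Applying $\log(1+s)\le s$ term by term gives
$$\operatorname{Re}h(\tau+iy)\le h(\tau)-h''(\tau)y^2/2.\tag{16}$$
The bound on $A$ follows, and Fourier inversion gives its Laplace transform.

By (9), $\tau^2/(1+\tau)\le h'(\tau)\le\tau^2$. Choose $\tau$ with $h'(\tau)=x$, so that $\tau\to\infty$ as $x\to\infty$. The function
$$h'''(\zeta)=2\Big(1-\sum a_i^3\Big)+2\sum a_i^3(1+a_i\zeta)^{-3}$$
is positive and nonincreasing on $[0,\infty)$. Hence $|h'''(\tau+iy)|\le h'''(\tau)\le h''(\tau)/\tau$. Substitute $y=s/\sqrt{h''(\tau)}$ in (15). Taylor's formula and dominated convergence, using (16), give
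$$A(x)\sim e^{h(\tau)-\tau x}/\sqrt{2\pi h''(\tau)}>0 .$$

(ii) Move the vertical segment of $\Gamma_-$ just past the rightmost pole $-1/a_1$ of the meromorphic function $e^{-h}$. This pole has order $k$. Its leading coefficient is positive, since $e^{-h}>0$ on $(-1/a_1,\infty)$. The residue gives the stated term, and the remaining integral is exponentially smaller.

(iii) By (i) and (ii), or because $A=B$ when $a=0$, we have $0<A\le B$ for large arguments. Also $\operatorname{tr}\mathbf A_x\mathbf B_x=T(x)$. For large $x$,
$$\|\mathbf A_x\mathbf B_x\|_1^2\le\|\mathbf A_x\|_2^2\|\mathbf B_x\|_2^2\le T(x)\|\mathbf B_x\|_2^2=o(T(x)).$$
Now use $\det(I-K)=1-\operatorname{tr}K+O(\|K\|_1^2)$. ∎

**Proof of the tail bound in Theorem 2.** By Lemma 5, Proposition 8 and continuity, each $F_a$ is a pointwise limit of distribution functions. It is therefore nondecreasing, with values in $[0,1]$. Lemma 9(iii) gives $F_a(0)<1$. By compactness and (13), there are $\varepsilon>0$ and $x_1\ge1$ such that
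$$F_a(0)\le1-4\varepsilon,\qquad F_a(x_1)\ge1-\varepsilon\qquad\text{for all }a\in\mathcal A.$$
For $\sigma$ larger than an absolute constant, Proposition 8 gives
$$Q_n(\lfloor m\rfloor)\le1-3\varepsilon,\qquad Q_n(\lfloor m+\sigma x_1\rfloor)\ge1-2\varepsilon.$$
Since $\log Q_n$ is concave, each of its increments to the left of $\lfloor m\rfloor$ is at least $c/\sigma$. Hence
$$\mathbb P(L_{N(n)}\le m-\sigma x)\le Ce^{-cx}\qquad(x\ge0).$$
The matching upper-tail bound follows from Proposition 8 and (13). Passing to the limit gives $F_a(-x)\le Ce^{-cx}$, so $F_a$ is a continuous distribution function.

Finally, $L_j$ is nondecreasing in $j$, and both $\mathbb P(N(n)\ge n)$ and $\mathbb P(N(n)\le n)$ are bounded below. By independence, each tail of $L_n$ is at most a constant times the corresponding tail of $L_{N(n)}$. If $\sigma$ is bounded, then so are $n$ and $m$ by (5), and the tail bound is trivial. ∎

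## 5. Proof of Theorem 1

Suppose $(\hat a,p_1)\to(a,p)$, and let $\theta$ be as in Lemma 5. Let $\xi_a$ have distribution function $F_a$ and characteristic function $\phi_a$. Write $N=N(n)$ and
$$S_n=(L_N-m)/\sigma,\qquad Y_n=(N-n)/\sqrt n .$$

**Step 1: separating the Poisson noise.** Fix a real $\tau$. Tilting by $e^{\tau Y_n}$ changes the mean of $N$ to $t=ne^{\tau/\sqrt n}$, and $(t-n)u/\sigma\to\tau\sqrt\theta$. By Proposition 8, $S_n\Rightarrow\xi_a+\tau\sqrt\theta$ under the tilted law. Since $\mathbb Ee^{\tau Y_n}\to e^{\tau^2/2}$,
$$\mathbb Ee^{i\lambda S_n+\tau Y_n}\to e^{\tau^2/2+i\lambda\tau\sqrt\theta}\phi_a(\lambda).$$
The pairs $(S_n,Y_n)$ are tight, and the variables $e^{\tau Y_n}$ are uniformly integrable. So every subsequential limit $(S,Y)$ has this transform for real $\tau$. By analytic continuation it has this transform for complex $\tau$ as well. Put $W=S-\sqrt\theta\,Y$ and take $\tau=i(s-\lambda\sqrt\theta)$. We obtain
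$$\mathbb Ee^{i\lambda W+isY}=e^{-s^2/2}\,e^{\theta\lambda^2/2}\phi_a(\lambda).$$
Thus $(S_n,Y_n)\Rightarrow(W+\sqrt\theta\,Y,\,Y)$, where $W$ is independent of the standard normal variable $Y$, and
$$\mathbb Ee^{i\lambda W}=e^{\theta\lambda^2/2}\phi_a(\lambda).\tag{17}$$

**Step 2: returning to fixed length.** The variable $L_n$ is independent of $N$, and $L_j$ is nondecreasing in $j$. So for $\varepsilon>0$,
$$\mathbb P(S_n\le x\mid0\le Y_n\le\varepsilon)\le\mathbb P(L_n\le m+\sigma x)\le\mathbb P(S_n\le x\mid-\varepsilon\le Y_n\le0).$$
By Step 1, all limit points of the middle term lie between $\mathbb P(W<x-\varepsilon\sqrt\theta)$ and $\mathbb P(W\le x+\varepsilon\sqrt\theta)$. Letting $\varepsilon\to0$ gives $(L_n-m)/\sigma\Rightarrow W$. The tail bound of Section 4 gives convergence of all moments.

**Step 3: identifying $W$.** If $p=0$, then $\theta=0$ and $W$ has law $F_a$.

Let $p>0$. To identify $\xi_a$, use the sequence (6) with $p$ replaced by $1/k$, so that there are exactly $k$ letters. Then
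$$L_N\overset d=\max_{0=t_0\le\dots\le t_k=1}\sum_i\big(\Pi_i(t_i)-\Pi_i(t_{i-1})\big),$$
where the $\Pi_i$ are independent Poisson processes with rates $np_i$. Along this sequence,
$$np_i/\sigma^2\to v,\qquad n(u-p_i)/\sigma\to v/a_i,\qquad(m-nu)/\sigma\to\sum a_i.$$
By Donsker's theorem, $\xi_a$ has the law of the right side of (3) without its last term.

The processes $Z_i-k^{-1}\sum_jZ_j$ are jointly independent of $\bar Z$. Hence $\xi_a\overset d=\xi'+\sqrt v\,\bar Z$ with $\xi'$ independent of $\bar Z$, and (3) equals $\xi'+\sqrt{(1-kp)v}\,\bar Z$. The variances of the two normal terms differ by $pv=\theta$. So (3) has characteristic function (17). With Lemma 5, this proves (b).

**Step 4: uniformity.** If (a) failed, it would fail along a sequence with $(\hat a,p_1)\to(a,p)$. Along that sequence, (17) and Lemma 5 give $(L_n+u\sqrt nZ-m)/\sigma\Rightarrow F_a$. Also $F_{\hat a}\to F_a$ pointwise. Since $F_a$ is a continuous distribution function, both convergences are uniform in $x$. This is a contradiction. ∎

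## 6. Classification and variance

### 6.1. Distinguishing the laws

Say that a random variable $W$ has *index* $\kappa$ if, for some polynomial $P$,
$$\log\mathbb Ee^{\lambda W}=P(\lambda)+\kappa\log\lambda+O(1)\qquad(\lambda\to+\infty).$$
The index is unchanged by increasing affine maps, and by adding or removing an independent normal summand. Normal variables and constants have index $0$.

**Lemma 10.** If $W_{a,p}$ is Tracy–Widom up to an increasing affine map, then $a=0$. It is normal or constant if and only if $a=(1,0,0,\dots)$, and in that case its variance is $1-p$.

*Proof.* We use an elementary fact. Suppose that $f_1\sim f_2$ at $+\infty$, where the $f_j$ are continuous, eventually positive, and decay faster than every exponential. Then the integrals $\int_0^\infty e^{\lambda x}f_j(x)dx$ grow faster than every exponential in $\lambda$. Bounded intervals are thus negligible, and the two integrals are asymptotically equal.

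Together with Lemma 9(iii) and Fubini's theorem, this gives
$$\mathbb Ee^{\lambda\xi_a}\sim\lambda\int_0^\infty e^{\lambda x}T(x)dx\sim\frac1\lambda\int_0^\infty e^{\lambda y}A(y)B(y)dy.$$
For $a=0$, use $\mathrm{Ai}(y)^2\sim e^{-4y^{3/2}/3}/(4\pi\sqrt y)$. Laplace's method gives $\mathbb Ee^{\lambda\xi_0}\sim C\lambda^{-3/2}e^{\lambda^3/12}$. So the Tracy–Widom law has index $-3/2$.

Let $a_1>0$ have multiplicity $k$, and put $\tau=\lambda-1/a_1$. Lemma 9(i) and (ii) give
$$\mathbb Ee^{\lambda\xi_a}\sim\frac{C_a}\lambda\frac{d^{k-1}}{d\tau^{k-1}}e^{h(\tau)}\sim\frac{C_a}\lambda h'(\tau)^{k-1}e^{h(\tau)}.\tag{18}$$
For the last step, note that when $\tau\ge1$ we have $h'\ge\tau/2$ and $h''\le2\tau$, and each higher derivative is bounded.

Suppose that $\xi_a$ has an index. By (18), $h(\tau)$ is a polynomial plus $O(\log\tau)$. We apply dominated convergence and Fatou's lemma three times, each time to a sum of nonnegative terms which is itself a polynomial plus $O(\log\tau)$.

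1. The sum $\sum[\log(1+a_i\tau)-a_i\tau+a_i^2\tau^2/2]$ is $o(\tau^3)$, hence $O(\tau^2)$. So $\sum a_i^2<\infty$.
2. The sum $\sum[a_i\tau-\log(1+a_i\tau)]$ is then $o(\tau^2)$, hence $O(\tau)$. So $\sum a_i<\infty$.
3. The sum $\sum\log(1+a_i\tau)$ is then $o(\tau)$, hence $O(\log\tau)$. So the number $K$ of nonzero $a_i$ is finite.

Now $h'(\tau)\asymp\tau^d$ with $d\in\{1,2\}$, and (18) gives
$$\kappa=K-1+d(k-1)\ge0.$$
This excludes the Tracy–Widom law. If $W_{a,p}$ is normal or constant, then $\kappa=0$, so $K=1$. The cubic coefficient $(1-a_1^3)/3$ of $P$ must also vanish, so $a_1=1$.

Conversely, let $a=(1,0,\dots)$. Step 3 of Section 5 shows that $\xi_a$ is $N(-2,1)$. By (17), $W_{a,p}$ is $N(-2,1-p)$. ∎

### 6.2. One dominant letter

Suppose that a letter $z$ has mass $p_1\ge3/4$. Let $D$ be the number of other letters in the word, a binomial variable with parameters $n$ and $1-p_1$.

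An increasing subsequence uses letters smaller than $z$ in a prefix, larger letters in a suffix, and only $z$ in between. Therefore
$$0\le L_n-(n-D)\le M_1+M_2.$$
Here $M_1$ and $M_2$ are the maxima of the walks, read from the left and from the right, that step $-1$ at each $z$ and $+1$ otherwise. The gambler's ruin formula gives $\mathbb P(M_j\ge r)\le((1-p_1)/p_1)^r$. Thus
$$\mathbb E(L_n-n+D)^2\le C(1-p_1).\tag{19}$$

Let $p_1\to1$ and $n(1-p_1)\to\lambda\in[0,\infty]$. By (19), $\mathbb P(L_n=n-D)\to1$. There are three cases.

* If $\lambda=\infty$, the standardized $L_n$ is asymptotically normal, again by (19).
* If $0<\lambda<\infty$, then $n-L_n\Rightarrow\mathrm{Poisson}(\lambda)$.
* If $\lambda=0$, then $\mathbb P(L_n=n)\to1$, and there is no nondegenerate limit.

### 6.3. Proof of Theorem 3

Every subsequence has a further subsequence on which $(\hat a,p_1)\to(a,p)$ and $n(1-p_1)$ converges in $[0,\infty]$. If $p<1$, Theorem 1 applies, and $W_{a,p}$ is nondegenerate by Lemma 10. If $p=1$, then $a=(1,0,\dots)$ and Section 6.2 applies.

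The convergence-of-types theorem now shows that every limit law is listed in (a). All the listed laws occur, by Lemma 5 and Section 6.2. The same subsequence argument, with Lemma 10, proves necessity in (b) and (c).

If $\hat a_1\to0$, the only possible limit point is $(0,0)$, so $(L_n-m)/\sigma\Rightarrow F_0$. Under the conditions in (c), $(L_n-\mathbb EL_n)/\sqrt{\operatorname{Var}L_n}\Rightarrow N(0,1)$ along each of the subsequences above, and hence along the full sequence. ∎

### 6.4. Proof of the variance bound in Theorem 2

We may assume $p_1<1$. If the bound failed, the ratio $\operatorname{Var}L_n/((1-p_1)\sigma^2)$ would tend to $0$ or $\infty$ along some sequence of pairs $(n,\mu)$. After passing to a subsequence, one of three cases holds.

* *$n$ is fixed.* Then $\sigma\asymp1$ by (5). We have $\operatorname{Var}L_n\le\mathbb E(n-L_n)^2\le n^3(1-p_1)$. Also
$$\operatorname{Var}L_n\ge\mathbb P(L_n=n)\,\mathbb P(L_n<n)\ge\frac{\mathbb P(X_1>X_2)}{n!}\ge\frac{1-p_1}{2\,n!}.$$
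* *$n\to\infty$ and $(\hat a,p_1)\to(a,p)$ with $p<1$.* The ratio tends to $\operatorname{Var}W_{a,p}/(1-p)\in(0,\infty)$.
* *$n\to\infty$ and $p_1\to1$.* Lemma 5 gives $\sigma^2\sim n$, and (19) gives $\operatorname{Var}L_n\sim n(1-p_1)$.

Each case is a contradiction. ∎

## 7. Proof of Theorem 4

In this section, constants depend on $\mu$. Call the $k$ letters of mass $p$ *top letters*. Let $L_n^*$ be the length of the longest weakly increasing subsequence that uses only top letters.

**Step 1: the rate for $L_n^*$.** The subword of top letters has RSK shape $\lambda$ with probability
$$\binom n{|\lambda|}p^{|\lambda|}(1-kp)^{n-|\lambda|}f^\lambda s_\lambda(1^k).$$
Put $l_i=\lambda_i+k-i$ and $\Delta(l)=\prod_{i<j}(l_i-l_j)$. The Frobenius and Weyl formulas read
$$f^\lambda=\frac{|\lambda|!\,\Delta(l)}{\prod l_i!},\qquad s_\lambda(1^k)=\frac{\Delta(l)}{\prod_{j<k}j!}.$$
So the probability of $\lambda$ is proportional to $\Delta(l)^2\,\mathbb P(S=l)$, where $S$ is the vector of counts of the top letters in $n'=n+\binom k2$ trials. Put $Y_i=(S_i-n'p)/\sqrt{n'}$. By symmetry,
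$$\mathbb P(L_n^*\le np+x\sqrt n)=\frac{\mathbb E[\Delta(Y)^2;\ \max_iY_i\le x']}{\mathbb E\,\Delta(Y)^2},\qquad x'=x\sqrt{n/n'}+O(n^{-1/2}).\tag{20}$$

Let $G$ be a centered Gaussian vector with covariance $pI-p^2\mathbf 1\mathbf 1^T$. Its support is $\mathbb R^k$, or the zero-sum hyperplane if $kp=1$. Tile this support by fundamental cells, of diameter $O(n^{-1/2})$, of the shifted lattice carrying $Y$. Stirling's formula gives, for lattice points $y$ with $|y|\le\log n$,
$$\mathbb P(Y=y)=\mathbb P(G\in\text{cell of }y)\Big(1+O\big((1+|y|^3)/\sqrt n\big)\Big).$$
There are three further errors in replacing $Y$ by $G$ in (20).

* The region $|y|>\log n$ contributes $O(n^{-1/2})$, by Hoeffding's inequality and the Gaussian tail bound.
* On each cell, $\Delta^2$ varies by $O((1+|y|)^{k^2}/\sqrt n)$.
* Cells that meet the boundary of $\{\max y_i\le x'\}$ lie within $O(n^{-1/2})$ of one of the hyperplanes $y_i=x'$. Under the law of $G$ weighted by $\Delta^2$, each coordinate has a density equal to a polynomial times a Gaussian. So these cells contribute $O(n^{-1/2})$, uniformly in $x'$.

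Hence (20) equals $J(x')+O(n^{-1/2})$, where
$$J(x)=\mathbb E[\Delta(G)^2;\ \max G_i\le x]\big/\mathbb E\,\Delta(G)^2 .$$
The density of $J$ is at most a polynomial times a Gaussian, so we may replace $x'$ by $x$. We conclude that
$$\sup_x|\mathbb P(L_n^*\le np+x\sqrt n)-J(x)|\le\frac C{\sqrt n},\qquad\max_r\mathbb P(L_n^*=r)\le\frac C{\sqrt{n+1}}.\tag{21}$$
The second bound follows from the first because $J$ is continuous.

**Step 2: the other letters.** By the proof of Lemma 6, the law of $L_n$ depends only on the masses. So we may assume that the top letters are larger than all other letters. For $0\le j\le n$, define:

* $L_j'$, the longest increasing length among the non-top letters in positions $1,\dots,j$;
* $N_j$, the number of occurrences of the smallest top letter in those positions;
* $L^*_{j,n}$, the longest increasing length among the top letters in positions $j+1,\dots,n$.

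Then
$$L_n=\max_{0\le j\le n}(L_j'+L_{j,n}^*),\qquad L_n^*\ge N_j+L_{j,n}^*.$$
If $L_n^*\le\ell<L_n$, a maximizing $j$ therefore satisfies both $L_j'>N_j$ and $\ell-j<L^*_{j,n}\le\ell$. For each fixed $j$ these two events are independent.

Replace the top letters by independent non-atomic letters. The resulting law has largest atom $p_{k+1}<p$, so Theorem 2 and (5) give $\mathbb EL_j'\le jp_{k+1}+O(\sqrt j)$. On the other hand, $\mathbb EN_j=jp$. Changing one letter changes $L_j'-N_j$ by at most $2$. The bounded differences inequality thus gives $\mathbb P(L_j'>N_j)\le Ce^{-cj}$. By (21),
$$0\le\mathbb P(L_n^*\le\ell)-\mathbb P(L_n\le\ell)\le\sum_{j=1}^n\frac{Cje^{-cj}}{\sqrt{n-j+1}}\le\frac{C'}{\sqrt n}.$$
So the first bound in (21) also holds for $L_n$. By the first example in Section 1.3, $J$ is the distribution function of $R_{p,k}$. This proves the upper bound.

For the lower bound, Theorem 2 and (5) place half the mass of the integer-valued variable $L_n$ in an interval of length $O(\sqrt n)$. Its distribution function therefore has a jump of size at least $c/\sqrt n$, whereas $J$ is continuous. ∎
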